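\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\vnorm}[1]{\left\|#1\right\|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of a Periodic Isoperimetric Inequality\\
Related to the Unique Games Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heilman's periodic Gaussian isoperimetric
inequality, with its original constant and robustness term.

Let $n\geq2$, and let $\Omega\subseteq\R^{n}$ be a set with smooth boundary
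that is exchanged with its complement by $x\mapsto-x$ and by a unit
translation in any coordinate. The inequality implies that the Gaussian
surface area of $\Omega$ is at least $1-6\cdot10^{-9}$ times that of
$B=\{x\colon\sin(\pi(x_{1}+\cdots+x_{n}))\geq0\}$. We compare the two sets on
lines parallel to a coordinate axis. On almost every such line,
$\partial\Omega$ contains a translate of $\Z$, while $\partial B$ is exactly
a translate of $\Z$. One Fourier series then gives the constant.

The same method shows that the error cannot be removed: $B$ does not minimize
Gaussian surface area among these sets in any dimension $n\geq3$.
\end{abstract}
\maketitle

\section{Introduction}

Khot's Unique Games Conjecture \cite{khot02} concerns systems of equations
$x_{i}-x_{j}=a_{ij}$ over a large modulus. It asserts that nearly satisfiable
systems are NP-hard to distinguish from those in which only a small fraction
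of the equations can be satisfied. Khot and Moshkovitz \cite{km16} proposed a
reduction aimed at a weak form of this assertion, and its analysis led them
to an isoperimetric question about periodic subsets of Gaussian space. A
proof of the Unique Games Conjecture has recently been announced
\cite{openai26}. The present paper deals only with the isoperimetric
question, and it does not rely on that announcement.

We write $\gamma_{n}(x)=(2\pi)^{-n/2}e^{-\vnorm{x}_{2}^{2}/2}$ for the
Gaussian density and $v_{1},\ldots,v_{n}$ for the standard basis of $\R^{n}$.
On a hypersurface, $dx$ is surface measure and $N=(N_{1},\ldots,N_{n})$ is a
unit normal vector, whose sign will never matter.

\subsection{Khot-Moshkovitz Conjecture on Periodic Sets}

\begin{definition}[\textbf{Periodic Set}]
A set $\Omega\subseteq\R^{n}$ is \emph{periodic} if each of the sets
$-\Omega,\,\Omega+v_{1},\ldots,\Omega+v_{n}$ agrees with $\Omega^{c}$ outside
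a set of Lebesgue measure zero.
\end{definition}

\begin{definition}[\textbf{Periodic Half Space}]
The \emph{periodic half space} with signs
$\epsilon_{1},\ldots,\epsilon_{n}\in\{-1,1\}$ is
$$B=\{x\in\R^{n}\colon
\sin(\pi(\epsilon_{1}x_{1}+\cdots+\epsilon_{n}x_{n}))\geq0\}.$$
\end{definition}

Heilman formulated the small noise limit of the question of Khot and
Moshkovitz as follows.

\begin{conj}[\textbf{Endpoint Conjecture}, {\cite[Conjecture 1.9]{heilman17}}]
\label{conj}
If $\Omega\subseteq\R^{n}$ is periodic and $B\subseteq\R^{n}$ is a periodic
half space, then
$\int_{\partial\Omega}\gamma_{n}(x)dx\geq\int_{\partial B}\gamma_{n}(x)dx$.
\end{conj}

\subsection{Our Contribution}

Our purpose is to give a simpler proof of the main theorem of
\cite{heilman17}.

\begin{theorem}[\textbf{Main Theorem}, {\cite[Theorem 1.10]{heilman17}}]
\label{main}
Suppose $n\geq2$, $\Omega\subseteq\R^{n}$ is a periodic set whose boundary is
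a $C^{\infty}$ hypersurface, and $B\subseteq\R^{n}$ is a periodic half space.
Then
\begin{equation}\label{robust}
\int_{\partial\Omega}\gamma_{n}(x)dx
\geq(1-6\cdot10^{-9})\int_{\partial B}\gamma_{n}(x)dx
+\int_{\partial\Omega}\Big(1-\frac{\vnorm{N(x)}_{1}}{\sqrt{n}}\Big)
\gamma_{n}(x)dx,
\end{equation}
and consequently
\begin{equation}\label{plain}
\int_{\partial\Omega}\gamma_{n}(x)dx
\geq(1-6\cdot10^{-9})\int_{\partial B}\gamma_{n}(x)dx.
\end{equation}
\end{theorem}

Sections \ref{secprelim} and \ref{secmain} contain the entire proof. In
Section \ref{secfail}, which is a supplement, we use the same method to
decide whether the error in \eqref{plain} is necessary. Define
$$p(t)=\sum_{k\in\Z}\gamma_{1}(t+k),\qquad K=\int_{0}^{1}\frac{dt}{p(t)}.$$

\begin{theorem}[\textbf{The Error Cannot Be Removed}]\label{fail}
Conjecture \ref{conj} is false for every $n\geq3$. Moreover, with the infimum
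taken over periodic sets $\Omega\subseteq\R^{n}$ with $C^{\infty}$ boundary,
$$\lim_{n\to\infty}\,\inf_{\Omega}\,
\frac{\int_{\partial\Omega}\gamma_{n}(x)dx}{\int_{\partial B}\gamma_{n}(x)dx}
=K^{-1/2}\approx1-7\cdot10^{-18}.$$
\end{theorem}

This concerns only the exact inequality in Conjecture \ref{conj}. We make no
claim about the reduction of \cite{km16}.

\subsection{Background on Gaussian Isoperimetry}

When only the Gaussian measure of a set is prescribed, half spaces have the
least Gaussian surface area \cite{borell75,sudakov74}. Keller, Mossel and Sen
\cite{kms12} studied a version of surface area that involves one coordinate
at a time. Their \emph{geometric influence} of the $i^{th}$ coordinate is the
average Gaussian boundary measure of the sections of the set by lines
parallel to $v_{i}$. We borrow this point of view, and work with the
corresponding surface integral
$$I_{i}(\Omega)=\int_{\partial\Omega}\abs{N_{i}(x)}\gamma_{n}(x)dx.$$
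No theorem from these three papers is needed below.

\subsection{Method of Proof of the Main Result}

After cancelling the surface area of $\Omega$, inequality \eqref{robust}
reads $\sum_{i}I_{i}(\Omega)\geq(1-6\cdot10^{-9})\sum_{i}I_{i}(B)$. We prove
it term by term. Almost every line parallel to $v_{i}$ meets $\partial\Omega$
in a set containing a progression $\tau+\Z$, and it meets $\partial B$ in
exactly one such progression. The Gaussian weight of $\tau+\Z$ is $p(\tau)$,
which hardly depends on $\tau$.

The only earlier proof we know is the one in \cite{heilman17}, and two of our
ingredients come from it: projecting in the coordinate directions, and the
near constancy of $p$. That proof folds $\partial\Omega$ into the unit cube,
factors the resulting heat kernel on the torus, projects flat faces onto the
facets of the cube, passes to smooth surfaces by polyhedral approximation,
and unfolds. It then treats $B$ by a separate argument, using a rotation and
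Poisson summation over a second lattice.

Working on whole lines makes the folding, the factorization, the
approximation and the second summation unnecessary. The other $n-1$
coordinates keep their Gaussian distribution, and a single change of
variables handles both $\Omega$ and $B$.

\subsection{Other Related Work}

Periodic surfaces of small Euclidean area arise in the study of parallel
repetition; see \cite{fko07,ak09}. Eldan and Moshkovitz \cite{em20} developed
the approach of \cite{km16} further, using ordinary half spaces in place of
periodic ones.

\section{Fourier Series and Area Formula}\label{secprelim}

Let $q=e^{-2\pi^{2}}=2.675\ldots\times10^{-9}$ and
$\delta=2q/(1-q)<5.4\cdot10^{-9}$. By the formula for the Gaussian
characteristic function, a centered Gaussian variable $Z$ of variance $s$
satisfies
\begin{equation}\label{char}
\E\cos(2\pi kZ)=q^{sk^{2}},\qquad\forall\,k\in\Z.
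\end{equation}
The next lemma is a classical instance of Poisson summation, also used in
\cite{heilman17}. We prove it directly.

\begin{lemma}[\textbf{Weight of a Progression}]\label{theta}
For all $t\in\R$, we have $p(t)=\sum_{k\in\Z}q^{k^{2}}\cos(2\pi kt)$ and
$\abs{p(t)-1}\leq\delta$.
\end{lemma}
\begin{proof}
Being smooth, even and $1$-periodic, $p$ equals its cosine series. By
\eqref{char} the coefficients are
$\int_{0}^{1}p(t)\cos(2\pi kt)dt=\int_{\R}\gamma_{1}(t)\cos(2\pi kt)dt
=q^{k^{2}}$. Hence $\abs{p-1}\leq2\sum_{k\geq1}q^{k}=\delta$.
\end{proof}

We also use the standard area formula \cite[Theorem 3.2.22]{federer69} for
the orthogonal projection of a smooth hypersurface $M\subseteq\R^{n}$ onto
$v_{i}^{\perp}$. It states that, for Borel $h\geq0$,
\begin{equation}\label{area}
\int_{M}h(x)\abs{N_{i}(x)}dx
=\int_{v_{i}^{\perp}}\ \sum_{t\colon y+tv_{i}\in M}h(y+tv_{i})\,dy.
\end{equation}
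(Where $N_{i}\neq0$, the surface is locally a graph over $v_{i}^{\perp}$, and
$\abs{N_{i}}dx=dy$. The points where $N_{i}=0$ project to a null set, by
Sard's theorem.)

\section{Weak Version of the Isoperimetric Conjecture}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i$, and let $Y$ be a standard Gaussian vector in $v_{i}^{\perp}$. Taking
$h=\gamma_{n}$ in \eqref{area},
\begin{equation}\label{slice}
I_{i}(\Omega)=\E\sum_{t\colon Y+tv_{i}\in\partial\Omega}\gamma_{1}(t).
\end{equation}
By Fubini's theorem, for almost every $y\in v_{i}^{\perp}$ the function
$f(t)=1_{\Omega}(y+tv_{i})$ satisfies $f(t+1)=1-f(t)$ a.e. So $f$ is not
a.e.\ constant. Since $\R$ is connected, some $\tau\in\R$ has no neighborhood
on which $f$ is a.e.\ constant, and then the same is true of every $\tau+k$,
$k\in\Z$. As $1_{\Omega}$ is locally constant off $\partial\Omega$,
\begin{equation}\label{coset}
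y+(\tau+k)v_{i}\in\partial\Omega,\qquad\forall\,k\in\Z.
\end{equation}
The sum in \eqref{slice} is therefore at least $p(\tau)$, and Lemma
\ref{theta} gives
\begin{equation}\label{lower}
I_{i}(\Omega)\geq1-\delta.
\end{equation}

For $B$, the sum in \eqref{slice} is exactly $p(Z)$, where
$Z=-\epsilon_{i}\sum_{j\neq i}\epsilon_{j}Y_{j}$ is a centered Gaussian
variable of variance $n-1$. Also $\abs{N_{i}}=1/\sqrt{n}$ on $\partial B$. By
Lemma \ref{theta}, \eqref{char} and $n\geq2$,
\begin{equation}\label{upper}
\frac{1}{\sqrt{n}}\int_{\partial B}\gamma_{n}(x)dx=I_{i}(B)=\E\,p(Z)
=\sum_{k\in\Z}q^{nk^{2}}\leq1+\frac{2q^{2}}{1-q^{2}}\leq1+\delta^{2}.
\end{equation}
Summing \eqref{lower} over $i$ and applying \eqref{upper},
$$\int_{\partial\Omega}\frac{\vnorm{N(x)}_{1}}{\sqrt{n}}\gamma_{n}(x)dx
\geq(1-\delta)\sqrt{n}
\geq\frac{1-\delta}{1+\delta^{2}}\int_{\partial B}\gamma_{n}(x)dx
\geq(1-6\cdot10^{-9})\int_{\partial B}\gamma_{n}(x)dx.$$
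The last integral in \eqref{robust} is nonnegative, because
$\vnorm{N}_{1}\leq\sqrt{n}$. Adding it to both sides proves \eqref{robust},
and \eqref{plain} follows.
\end{proof}

\begin{remark}
The bound \eqref{lower} uses the relation $\Omega+v_{i}=\Omega^{c}$ for that
one index $i$, and no other symmetry of $\Omega$.
\end{remark}

\section{Failure of the Exact Isoperimetric Conjecture}\label{secfail}

Nothing in this section is needed for Theorem \ref{main}. Below,
$X_{1},\ldots,X_{n}$ are independent standard Gaussian variables. Since
$\int_{0}^{1}p=1$, we have $K-1=\int_{0}^{1}(p-1)^{2}/p$. Parseval's identity
gives $\int_{0}^{1}(p-1)^{2}=2\sum_{k\geq1}q^{2k^{2}}$, so by Lemma
\ref{theta},
\begin{equation}\label{K}
1.4\cdot10^{-17}<K-1<1.5\cdot10^{-17}.
\end{equation}
We first repeat the argument of Section \ref{secmain} with a weight that
cancels $p(\tau)$.

\begin{lemma}[\textbf{Lower Bound}]\label{lemlow}
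If $n\geq2$ and $\Omega\subseteq\R^{n}$ is periodic with $C^{\infty}$
boundary, then
$$\int_{\partial\Omega}\gamma_{n}(x)dx
\geq\frac{n}{\sqrt{(n-1)K+(1-\delta)^{-2}}}.$$
\end{lemma}
\begin{proof}
Let $W_{i}(x)=(1-\delta)^{-2}+\sum_{j\neq i}p(x_{j})^{-2}$ and
$a_{i}(x)=p(x_{i})^{-1}W_{i}(x)^{-1/2}$. Each $W_{i}$ is at least
$\sum_{j=1}^{n}p(x_{j})^{-2}$, so $\sum_{i}a_{i}^{2}\leq1$. Thus
$\sum_{i}a_{i}\abs{N_{i}}\leq1$ by the Cauchy-Schwarz inequality. Since
$W_{i}$ does not depend on $x_{i}$, \eqref{area}, \eqref{coset} and Jensen's
inequality give
$$\int_{\partial\Omega}a_{i}(x)\abs{N_{i}(x)}\gamma_{n}(x)dx
\geq\E\big[W_{i}(X)^{-1/2}\big]\geq\big(\E\,W_{i}(X)\big)^{-1/2}.$$
Now use $\E[p(X_{j})^{-2}]=\int_{0}^{1}p^{-2}p=K$ and sum over $i$.
\end{proof}

To match this bound, we bend $B$ so that its normal vector is proportional to
$(1/p(x_{1}),\ldots,1/p(x_{n}))$. The change of variables that does this is
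the harmonic coordinate familiar from one-dimensional homogenization
\cite{blp78}.

\begin{lemma}[\textbf{Upper Bound}]\label{lemup}
For each $n\geq2$ there is a periodic set $\Omega\subseteq\R^{n}$ with
$C^{\infty}$ boundary such that
$$\Big(\int_{\partial\Omega}\gamma_{n}(x)dx\Big)^{2}
\leq\frac{n}{K}\big(1+(2\cdot10^{-8})^{n}\big).$$
\end{lemma}
\begin{proof}
Define
$$\phi(t)=\frac{1}{K}\int_{0}^{t}\frac{ds}{p(s)},\qquad
F(x)=\sum_{j=1}^{n}\phi(x_{j}),\qquad
\Omega=\{x\in\R^{n}\colon\sin(\pi F(x))\geq0\}.$$
The function $\phi$ is smooth and odd, $\phi'>0$, and $\phi(t+1)=\phi(t)+1$.
So $\Omega$ is periodic, $\partial\Omega=F^{-1}(\Z)$ is smooth, and
$\abs{N_{i}}=\phi'(x_{i})/\vnorm{\nabla F}_{2}$. For $y\in v_{i}^{\perp}$,
the point $y+tv_{i}$ lies on $\partial\Omega$ exactly when
$t\in\phi^{-1}(-F(y))+\Z$. On $\partial\Omega$ we have
$$\vnorm{\nabla F}_{2}=\sum_{i=1}^{n}\frac{\abs{N_{i}}}{Kp(x_{i})},\qquad
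\frac{1}{\vnorm{\nabla F}_{2}}=Kp(x_{n})\abs{N_{n}}.$$
Put $r(u)=Kp(\phi^{-1}(u))^{2}$. Integrating these two identities by means of
\eqref{area},
\begin{equation}\label{two}
\int_{\partial\Omega}\vnorm{\nabla F}_{2}\gamma_{n}\,dx=\frac{n}{K},\qquad
\int_{\partial\Omega}\frac{\gamma_{n}}{\vnorm{\nabla F}_{2}}\,dx
=\E\,r\Big(-\sum_{j=1}^{n-1}\phi(X_{j})\Big).
\end{equation}
Modulo $1$, the variable $X_{j}$ has density $p$, so $\phi(X_{j})$ has
density $(p/\phi')\circ\phi^{-1}=r$. The expectation in \eqref{two} is
therefore the $n$-fold convolution $r^{*n}(0)$ on $\R/\Z$. Since $r-1$ has
mean zero, $r^{*n}=1+(r-1)^{*n}$. Lemma \ref{theta} and \eqref{K} give
$\abs{r-1}\leq2\cdot10^{-8}$, so $r^{*n}(0)\leq1+(2\cdot10^{-8})^{n}$.
Finally, by the Cauchy-Schwarz inequality,
$(\int_{\partial\Omega}\gamma_{n}\,dx)^{2}$ is at most the product of the two
integrals in \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
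If $n\geq3$, then $(2\cdot10^{-8})^{n}<K-1$ by \eqref{K}. So the set of Lemma
\ref{lemup} has Gaussian surface area less than $\sqrt{n}$. By \eqref{upper},
that of $B$ is $\sqrt{n}\sum_{k\in\Z}q^{nk^{2}}>\sqrt{n}$. The last sum tends
to $1$ as $n\to\infty$, so Lemmas \ref{lemlow} and \ref{lemup} give the
stated limit.
\end{proof}

\begin{remark}
In contrast with \eqref{plain}, the constant in \eqref{robust} is nearly the
best possible. Suppose \eqref{robust} holds for all $n$ and $\Omega$ with
$c\in(0,1)$ in place of $6\cdot10^{-9}$. Given $0<\eta<1/2$, choose a smooth
odd $\psi$ with $\psi'>0$, $\psi(t+1)=\psi(t)+1$ and $\psi(1/2-\eta)=\eta$.
Let $G(x)=x_{1}+\sum_{j\geq2}\psi(x_{j})$. Then
$\Omega=\{x\colon\sin(\pi G(x))\geq0\}$ is periodic with smooth boundary, and
\eqref{slice} gives $I_{i}(\Omega)=\E\,p(\tau)\leq1+\delta$, where
$\tau=\psi^{-1}(-G(Y))$. In particular, $\Omega$ has finite Gaussian surface
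area, and our assumption gives
$\frac{1}{n}\sum_{i}I_{i}(\Omega)\geq(1-c)I_{1}(B)\geq1-c$.

If $i\geq2$, then $G(Y)$ has the independent summand $Y_{1}$, so its density
modulo $1$ is at most $1+\delta$. Since $\psi$ maps $[1/2-\eta,1/2+\eta]$
onto $[\eta,1-\eta]$, the point $\tau$ is within $\eta$ of $1/2+\Z$ with
probability at least $1-2\eta(1+\delta)$. Letting $\eta\to0$ and then
$n\to\infty$, we obtain
$$c\geq1-p(1/2)\geq2q-2q^{4}>5.3\cdot10^{-9}.$$
\end{remark}

\begin{thebibliography}{KMS12}

\bibitem[AK09]{ak09}
N.~Alon and B.~Klartag, \emph{Economical toric spines via Cheeger's
inequality}, J. Topol. Anal. \textbf{1} (2009), 101--111.

\bibitem[BLP78]{blp78}
A.~Bensoussan, J.-L. Lions and G.~Papanicolaou, \emph{Asymptotic analysis for
periodic structures}, North-Holland, 1978.

\bibitem[Bor75]{borell75}
C.~Borell, \emph{The Brunn-Minkowski inequality in Gauss space}, Invent.
Math. \textbf{30} (1975), 207--216.

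\bibitem[EM20]{em20}
R.~Eldan and D.~Moshkovitz, \emph{Reduction from non-unique games to Boolean
unique games}, arXiv:2006.13073, 2020.

\bibitem[Fed69]{federer69}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FKO07]{fko07}
U.~Feige, G.~Kindler and R.~O'Donnell, \emph{Understanding parallel
repetition requires understanding foams}, IEEE Conference on Computational
Complexity, 2007.

\bibitem[Hei17]{heilman17}
S.~Heilman, \emph{A periodic isoperimetric problem related to the Unique
Games Conjecture}, arXiv:1708.00917, 2017.

\bibitem[KMS12]{kms12}
N.~Keller, E.~Mossel and A.~Sen, \emph{Geometric influences}, Ann. Probab.
\textbf{40} (2012), 1135--1166.

\bibitem[Kho02]{khot02}
S.~Khot, \emph{On the power of unique 2-prover 1-round games}, ACM Symposium
on Theory of Computing, 2002, 767--775.

\bibitem[KM16]{km16}
S.~Khot and D.~Moshkovitz, \emph{Candidate hard unique game}, ACM Symposium
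on Theory of Computing, 2016. Preliminary version: ECCC TR14-142.

\bibitem[Ope26]{openai26}
OpenAI, \emph{The Unique Games Theorem}, preprint, September 2026,
\url{https://github.com/openai/math}.

\bibitem[ST74]{sudakov74}
V.~N. Sudakov and B.~S. Tsirelson, \emph{Extremal properties of half-spaces
for spherically invariant measures}, Zap. Nauchn. Sem. LOMI \textbf{41}
(1974), 14--24.

\end{thebibliography}

\end{document}
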